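\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathfrak{c}_l}
\newcommand{\y}{\mathfrak{c}_r}
\newcommand{\SCL}{\mathrm{SCL}^+(M)}
\newcommand{\Dom}{\mathrm{Dom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The ergodic problem for contact Hamilton-Jacobi equations: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
H(x,u(x),Du(x))=c
\]
on a closed manifold, where $H$ is Tonelli in the momentum and Lipschitz, but not necessarily monotone, in $u$. Wang and Yan characterized its solvability through the backward and forward solution semigroups. They also proved that the admissible constants $c$ form an interval, with a min-max and a max-min formula for the endpoints.

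We give short proofs of both theorems. The main observation is that, when there is no solution, the duality between the two semigroups turns a lower bound on one backward orbit into the divergence of all orbits. The argument uses neither action functions nor the contact flow, and it also applies to continuous, convex and coercive Hamiltonians.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Assumptions and main results}

Throughout, $M$ is a smooth, compact and connected manifold without boundary. The Hamiltonian $H=H(x,u,p)$, with $(x,p)\in T^*M$ and $u\in\R$, is of class $C^3$, and we assume:
\begin{itemize}
\item[\textbf{(H1)}] $\partial^2H/\partial p^2$ is everywhere positive definite;
\item[\textbf{(H2)}] each function $H(x,u,\cdot)$ is superlinear;
\item[\textbf{(H3)}] $|\partial H/\partial u|\le\lambda$ for some constant $\lambda>0$.
\end{itemize}
Our subject is the equation
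\begin{equation}\tag{$E_c$}\label{Ec}
H(x,u(x),Du(x))=c,\quad x\in M,
\end{equation}
together with its \emph{admissible set} $\mathfrak{C}$, which consists of those $c\in\R$ for which \eqref{Ec} has a viscosity solution.

Let $L(x,u,\xi)=\sup_p\{\langle\xi,p\rangle-H(x,u,p)\}$. By \cite{WWY2}, each $f\in C(M,\R)$ determines unique continuous functions $(x,t)\mapsto T^{\pm}_tf(x)$ on $M\times[0,+\infty)$ with
\begin{align}
T^-_tf(x)&=\inf_{\gamma(t)=x}\Big\{f(\gamma(0))+\int_0^tL\big(\gamma(\tau),T^-_\tau f(\gamma(\tau)),\dot\gamma(\tau)\big)\,d\tau\Big\},\label{Tm}\\
T^+_tf(x)&=\sup_{\gamma(0)=x}\Big\{f(\gamma(t))-\int_0^tL\big(\gamma(\tau),T^+_{t-\tau}f(\gamma(\tau)),\dot\gamma(\tau)\big)\,d\tau\Big\}.\label{Tp}
\end{align}
Here $\gamma:[0,t]\to M$ ranges over absolutely continuous curves. These are the backward and forward solution semigroups. We write $T^{\pm,c}_t$ when $L$ is replaced by $L+c$.

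The purpose of this paper is to give simpler proofs of the two main results of Wang and Yan \cite{WY}.

\medskip
\noindent$\bullet$ \textbf{Solvability for a given $c$.}

\begin{thm}[Wang--Yan]\label{thA}
For each $c\in\R$, these four conditions are equivalent.
\begin{itemize}
\item[(1)] $c\in\mathfrak{C}$.
\item[(2)] $T^{+,c}_{t_1}\va\le\va$ and $T^{+,c}_{t_2}\psi\ge\psi$ for some $\va,\psi\in C(M,\R)$ and $t_1,t_2>0$.
\item[(3)] $T^{-,c}_{t_1}\va\ge\va$ and $T^{-,c}_{t_2}\psi\le\psi$ for some $\va,\psi\in C(M,\R)$ and $t_1,t_2>0$.
\item[(4)] For some $\va,\psi\in C(M,\R)$, the function $T^{-,c}_t\va(x)$ has a lower bound and the function $T^{-,c}_t\psi(x)$ has an upper bound on $M\times[0,+\infty)$.
\end{itemize}
\end{thm}

No ordering between $\va$ and $\psi$ is assumed, so Perron's method does not apply directly.

\medskip
\noindent$\bullet$ \textbf{The admissible set.}

\medskip
Let $\SCL$ be the set of functions on $M$ that are semiconvex with a linear modulus, and let $\Dom(Du)$ be the set of points where $u$ is differentiable. Put
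\begin{align*}
\x&:=\inf_{u\in\SCL}\ \sup_{x\in\Dom(Du)}H(x,u(x),Du(x)),\\
\y&:=\sup_{u\in\SCL}\ \inf_{x\in\Dom(Du)}H(x,u(x),Du(x)).
\end{align*}
The values $\x=-\infty$ and $\y=+\infty$ are allowed.

\begin{thm}[Wang--Yan]\label{thB}
$(\x,\y)\subset\mathfrak{C}\subset[\x,\y]$.
\end{thm}

Our proofs rest on the duality
\[
g\le T^-_tf\iff T^+_tg\le f.
\]
Suppose that $0\notin\mathfrak{C}$ and that one backward orbit is bounded from below. This orbit must tend to $+\infty$. By duality, \emph{every} forward orbit is then bounded from above, and it must tend to $-\infty$. By duality again, \emph{every} backward orbit tends to $+\infty$. This rules out (2), (3) and (4) at once. The first inclusion of Theorem \ref{thB} follows, because the inequalities $c>\x$ and $c<\y$ supply the two halves of condition (2).

\subsection{Historical remarks}

If $H$ does not depend on $u$, then $\mathfrak{C}$ is a single point \cite{LPV,Fat}, given by the min-max formula of \cite{CIPP}. Under (H1)-(H3), the non-emptiness of $\mathfrak{C}$ is due to Wang, Wang and Yan \cite{WWY2}; see also \cite{JMT}. Hamiltonians that are affine in $u$ are studied in detail in \cite{NW,JYZ}.

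The proof of Theorem \ref{thA} in \cite{WY} is built on implicit action functions and the regularity of calibrated curves. It treats condition (2) by making the two times commensurable. For (3) and (4) it classifies the long time behavior of orbits, using time-periodic limits and two incommensurable periods, and then analyzes a threshold on the segment from $\psi$ to $\va$. Ni, Wang and Yan \cite{NWY} obtain the equivalence of (1), (3) and (4) for continuous, convex and coercive Hamiltonians, also through a case analysis at a threshold initial value. The proof of Theorem \ref{thB} in \cite{WY} uses in addition the approximation theorem of \cite{CR}, the semiconcavity of solutions and the contact flow.

None of these steps is needed below. We take as known only the basic theory of the Cauchy problem, stated in Proposition \ref{basic}, which says nothing about long time behavior or about the existence of stationary solutions.

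Several of our ingredients have appeared before, although we prove them here. Lemma \ref{dual} is in \cite{WY,NW}; we derive it by time reversal, in the spirit of Barron and Jensen \cite{BJ}. It says that $T^+_t$ and $T^-_t$ form a Galois connection, and it is classical that $T^-_t$ then preserves infima (see, e.g., \cite{AGK}). Lemma \ref{har} is a form of the Gronwall estimate along geodesics in \cite[Section 3]{NW}. Lower limits of bounded orbits are used to produce solutions in \cite{WWY2,WY,NWY}. Proposition \ref{key}(1) is contained in \cite{WY,NWY}, and strict monotonicity is used in a similar way in \cite{XYZ}. The reflection of a semiconvex supersolution in Section 4 also occurs in \cite[Appendix A]{Ch}, and sup-convolution is a standard regularization \cite{LL}. What we believe to be new is the argument for Proposition \ref{key}(2), which replaces the threshold analysis, and the resulting route to both theorems.

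\subsection{Notations}

\begin{itemize}
\item We embed $M$ in some $\R^N$ and use the induced Riemannian metric, with norms $\|\cdot\|$ and distance $d$. The Euclidean norm is $|\cdot|$. Since $M$ is compact, $d(x,y)$ and $|x-y|$ define the same class of Lipschitz functions. This class contains $\SCL$.
\item Inequalities between functions, strict or not, hold at every point. Limits of functions, including the limits $\pm\infty$, are uniform on $M$.
\item $D^+u(x)$ is the set of differentials at $x$ of $C^1$ functions that touch $u$ from above at $x$.
\item $\{T^-_tf\}_{t\ge0}$ and $\{T^+_tf\}_{t\ge0}$ are the \emph{backward} and \emph{forward orbits} of $f$.
\item $\mathcal{S}_\pm$ is the set of $f\in C(M,\R)$ with $T^\pm_tf=f$ for all $t\ge0$.
\item $\theta:=\operatorname{arsinh}$. It is an increasing diffeomorphism of $\R$, and $\theta'(z)=(1+z^2)^{-1/2}$.
\end{itemize}

Section 2 recalls the basic theory and proves three lemmas on the semigroups. Theorem \ref{thA} is proved in Section 3 and Theorem \ref{thB} in Section 4.

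\section{Preliminaries}

Replacing $H$ by $H-c$ replaces $L$ by $L+c$ and shifts $\mathfrak{C}$, $\x$ and $\y$ by $-c$. So whenever a single value of $c$ is under discussion, we take $c=0$.

\subsection{The Cauchy problem}

We use the following standard facts about the equation
\begin{equation}\label{cau}
w_t+H(x,w,Dw)=0.
\end{equation}

\begin{prop}\label{basic}
Let $f,g\in C(M,\R)$ and $\tau>0$.
\begin{itemize}
\item[(1)] (Well-posedness). $w(x,t)=T^-_tf(x)$ is the only continuous viscosity solution of \eqref{cau} with $w(\cdot,0)=f$. If $f$ is Lipschitz, then $w$ is Lipschitz on $M\times[0,\tau]$.
\item[(2)] (Comparison). Let $w_1,w_2$ be Lipschitz on $M\times[0,\tau]$. Suppose that $w_1$ is a viscosity subsolution and $w_2$ a viscosity supersolution of \eqref{cau} in $M\times(0,\tau)$. If $w_1\le w_2$ at $t=0$, then $w_1\le w_2$ on $M\times[0,\tau]$.
\item[(3)] (Dependence on the data). $\|T^-_tf-T^-_tg\|_\infty\le e^{\lambda t}\|f-g\|_\infty$. Moreover, $f\le g$ implies $T^-_tf\le T^-_tg$, and $f<g$ implies $T^-_tf<T^-_tg$.
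\item[(4)] (Almost everywhere solutions). A Lipschitz viscosity solution of \eqref{cau}, or of $(E_0)$, satisfies the equation almost everywhere. A Lipschitz function that satisfies the corresponding inequality $\le0$ almost everywhere is a viscosity subsolution.
\end{itemize}
\end{prop}

For (1)-(3) see \cite{WWY2}, \cite[Section 2 and Appendix A]{IWWY} and \cite[Theorem 1 and Proposition 3.1]{NWY}. Item (4), whose second half uses the convexity of $H$ in $p$, is in \cite[Chapter II]{BCD}. By the uniqueness in (1), we have $T^-_{t+s}=T^-_t\circ T^-_s$, and $\mathcal{S}_-$ is the set of viscosity solutions of $(E_0)$.

\medskip
\noindent$\bullet$ \textbf{Reflection.}
The Hamiltonian $\check H(x,u,p):=H(x,-u,-p)$ also satisfies (H1)-(H3), and its Lagrangian is $L(x,-u,-\xi)$. Let $\check T^\pm_t$ be its semigroups. Reversing the curves in \eqref{Tm} and \eqref{Tp} gives the well-known identities
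\begin{equation}\label{refl}
T^+_tf=-\check T^-_t(-f),\qquad T^-_tf=-\check T^+_t(-f).
\end{equation}
Hence each statement about the semigroups has a \emph{reflected form}, obtained by applying it to $\check H$. In particular, the semigroup law and Proposition \ref{basic}(3) hold for $T^+_t$. Also, $v\in\mathcal{S}_+$ if and only if $-v$ is a viscosity solution of $\check H=0$.

\medskip
\noindent$\bullet$ \textbf{A bound on $L$.}
By (H1), (H2) and the compactness of $M$, there is $b>0$ with $H(x,0,p)\ge\|p\|-b$ on $T^*M$. Put $K:=b+\lambda$. Then (H3) gives
\begin{equation}\label{Lb}
L(x,u,\xi)\le b+\lambda|u|\le K\sqrt{1+u^2}\quad\text{whenever }\|\xi\|\le1.
\end{equation}

\subsection{Three lemmas on the solution semigroups}

\begin{lem}\label{dual}
For $f,g\in C(M,\R)$ and $t>0$, we have $g\le T^-_tf$ if and only if $T^+_tg\le f$.
\end{lem}

\begin{proof}
Suppose first that $f$ is Lipschitz, and put $w(x,s):=-T^-_{t-s}f(x)$ for $0\le s\le t$. By Proposition \ref{basic}(1) and (4), $w$ is Lipschitz and satisfies $w_s+\check H(x,w,Dw)=0$ almost everywhere, so it is a viscosity subsolution of this equation. Comparison and \eqref{refl} yield
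\[
-f=w(\cdot,t)\le\check T^-_t\big(w(\cdot,0)\big)=-T^+_tT^-_tf.
\]
By density and Proposition \ref{basic}(3), $T^+_tT^-_tf\le f$ for every continuous $f$. The reflected form of this inequality is $g\le T^-_tT^+_tg$. Now $g\le T^-_tf$ implies $T^+_tg\le T^+_tT^-_tf\le f$, and $T^+_tg\le f$ implies $g\le T^-_tT^+_tg\le T^-_tf$.
\end{proof}

\begin{lem}\label{har}
For $f\in C(M,\R)$, $x,y\in M$, $t\ge0$ and $r\ge d(x,y)$,
\[
\theta\big(T^-_{t+r}f(y)\big)\le\theta\big(T^-_tf(x)\big)+Kr.
\]
\end{lem}

\begin{proof}
Take a geodesic $\gamma:[0,r]\to M$ from $x$ to $y$ with $\|\dot\gamma\|\le1$, and put $z(\tau):=T^-_{t+\tau}f(\gamma(\tau))$. For $0\le\tau<\tau+h\le r$, use $\gamma|_{[\tau,\tau+h]}$ as a competitor in \eqref{Tm}, with initial datum $T^-_{t+\tau}f$. By \eqref{Lb},
\[
z(\tau+h)-z(\tau)\le K\int_\tau^{\tau+h}\sqrt{1+z(\sigma)^2}\,d\sigma.
\]
So the continuous function $\theta\circ z$ has upper right derivative at most $K$ at every point of $[0,r)$. Hence $\theta(z(r))\le\theta(z(0))+Kr$.
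\end{proof}

\begin{lem}\label{esc}
Let $f\in C(M,\R)$.
\begin{itemize}
\item[(1)] If $\mathcal{S}_-=\emptyset$ and the backward orbit of $f$ is bounded from below, then $T^-_tf\to+\infty$ as $t\to+\infty$.
\item[(2)] If $\mathcal{S}_+=\emptyset$ and the forward orbit of $f$ is bounded from above, then $T^+_tf\to-\infty$ as $t\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Item (2) is the reflected form of (1). To prove (1), put $f_s:=\inf_{t\ge s}T^-_tf$ for $s\ge0$. These functions are finite and nondecreasing in $s$. Apply Lemma \ref{har} with $r=d(x,y)$ and take the infimum over $t\ge s$. This shows that each $\theta\circ f_s$ is $K$-Lipschitz. In particular $f_s$ is continuous.

For $g\in C(M,\R)$ and $r>0$, two applications of Lemma \ref{dual} give
\[
g\le T^-_rf_s\iff T^+_rg\le T^-_tf\ \text{ for all }t\ge s\iff g\le f_{s+r}.
\]
Choosing $g=T^-_rf_s$ and then $g=f_{s+r}$, we obtain $T^-_rf_s=f_{s+r}$.

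The family $\theta\circ f_s$ is nondecreasing and equi-Lipschitz. So, as $s\to+\infty$, the functions $f_s$ tend uniformly either to $+\infty$ or to some $u\in C(M,\R)$. In the second case Proposition \ref{basic}(3) gives $T^-_ru=u$ for all $r>0$, which contradicts $\mathcal{S}_-=\emptyset$. Therefore $T^-_sf\ge f_s\to+\infty$.
\end{proof}

\section{Existence of solutions}

\subsection{The key proposition}

\begin{prop}\label{key}\
\begin{itemize}
\item[(1)] $\mathcal{S}_-=\emptyset$ if and only if $\mathcal{S}_+=\emptyset$.
\item[(2)] Suppose that $\mathcal{S}_-=\emptyset$ and that some backward orbit is bounded from below. Then, for every $f\in C(M,\R)$,
\[
T^+_tf\to-\infty\quad\text{and}\quad T^-_tf\to+\infty\qquad\text{as }t\to+\infty.
\]
\end{itemize}
\end{prop}

\begin{proof}
(1) Suppose that $\mathcal{S}_-=\emptyset$ and $v\in\mathcal{S}_+$. Since $T^+_tv\le v$, Lemma \ref{dual} gives $v\le T^-_tv$ for all $t$. By Lemma \ref{esc}(1), $v+1\le T^-_tv$ for some $t>0$. By Lemma \ref{dual} again,
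\[
T^+_t(v+1)\le v=T^+_tv,
\]
which contradicts the strict monotonicity of $T^+_t$. The converse follows by reflection.

(2) Let the backward orbit of $\va$ be bounded from below. By Lemma \ref{esc}(1), $T^-_t\va\to+\infty$. Thus, for any $f\in C(M,\R)$ and all large $t$,
\[
f\le T^-_t\va,\quad\text{that is,}\quad T^+_tf\le\va.
\]
So every forward orbit is bounded from above. Since $\mathcal{S}_+=\emptyset$ by (1), Lemma \ref{esc}(2) shows that every forward orbit tends to $-\infty$. In particular, for any $f\in C(M,\R)$, any constant $a$ and all large $t$,
\[
T^+_ta\le f,\quad\text{that is,}\quad a\le T^-_tf.
\]
Hence $T^-_tf\to+\infty$.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{proof}[Proof of Theorem \ref{thA}]
Take $c=0$. If (1) holds, there is $u\in\mathcal{S}_-$, and by Proposition \ref{key}(1) there is $v\in\mathcal{S}_+$. Then (2) holds with $\va=\psi=v$, while (3) and (4) hold with $\va=\psi=u$.

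Conversely, assume one of (2), (3), (4). We first note that the backward orbit of $\va$ is bounded from below. In (4) this is assumed. In (3), and by Lemma \ref{dual} also in (2), we have $T^-_{t_1}\va\ge\va$. Hence $T^-_{nt_1+s}\va\ge T^-_s\va$ for $n\in\mathbb{N}$ and $s\in[0,t_1]$, which gives the bound.

If (1) failed, Proposition \ref{key}(2) would give $T^+_t\psi\to-\infty$ and $T^-_t\psi\to+\infty$. But (2) implies $T^+_{nt_2}\psi\ge\psi$ for all $n$, (3) implies $T^-_{nt_2}\psi\le\psi$ for all $n$, and (4) bounds $T^-_t\psi$ from above. Each case is a contradiction.
\end{proof}

\section{The admissible set: min-max and max-min formulas}

\subsection{The two inclusions}

For $v\in C(M,\R)$, the definition of viscosity sub- and supersolutions reads
\begin{align}
v\text{ is a subsolution of }H=0&\iff H(x,v(x),p)\le0\quad\forall x,\ \forall p\in D^+v(x),\label{sub}\\
-v\text{ is a supersolution of }\check H=0&\iff H(x,v(x),p)\ge0\quad\forall x,\ \forall p\in D^+v(x).\label{sup}
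\end{align}

\begin{proof}[Proof of Theorem \ref{thB}]
It suffices to check each inclusion at $c=0$.

\medskip
\noindent\textbf{Step 1}: \emph{if $\x<0<\y$, then $0\in\mathfrak{C}$.}
By the definitions of $\x$ and $\y$, there are $\va,\psi\in\SCL$ with
\[
H(x,\va,D\va)\le0\ \text{ on }\Dom(D\va),\qquad H(x,\psi,D\psi)\ge0\ \text{ on }\Dom(D\psi).
\]
A semiconvex function is touched from below by a smooth function at every point. So wherever it is also touched from above by a $C^1$ function, it is differentiable, with the same differential. Thus $\va$ satisfies \eqref{sub} and $\psi$ satisfies \eqref{sup}. Regard $\va$ and $-\psi$ as time-independent functions and apply the comparison principle, for $H$ and for $\check H$ respectively. We get
\[
\va\le T^-_1\va,\qquad\check T^-_1(-\psi)\le-\psi.
\]
By Lemma \ref{dual} and \eqref{refl}, this means $T^+_1\va\le\va$ and $T^+_1\psi\ge\psi$. That is condition (2) of Theorem \ref{thA}, so $0\in\mathfrak{C}$.

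\medskip
\noindent\textbf{Step 2}: \emph{if $0\in\mathfrak{C}$, then $\x\le0\le\y$.}
By Proposition \ref{key}(1) there is $v\in\mathcal{S}_+$, so that $-v$ is a viscosity solution of $\check H=0$. Lemma \ref{har}, applied to $\check H$ and $f=-v$, shows that $\theta\circ v$ is Lipschitz. Since $v$ is bounded, $|v(x)-v(y)|\le\ell|x-y|$ for some constant $\ell$. By Proposition \ref{basic}(4), $H(x,v,Dv)=0$ almost everywhere, and hence $v$ is a subsolution of $H=0$. So both \eqref{sub} and \eqref{sup} apply:
\begin{equation}\label{eq}
H(y,v(y),p)=0\quad\text{for all }y\in M,\ p\in D^+v(y).
\end{equation}

We test both formulas with the functions
\[
v_\eps(x):=\max_{y\in M}\Big\{v(y)-\frac{|x-y|^2}{2\eps}\Big\},\quad x\in M,\ 0<\eps<1.
\]
Each $v_\eps$ is the maximum of a family that is bounded in $C^2(M)$, so $v_\eps\in\SCL$. Let $x\in\Dom(Dv_\eps)$, let $y$ attain the maximum, and put $q:=(y-x)/\eps$, viewed as a linear form on $\R^N$. The function
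\[
(x',y')\mapsto v_\eps(x')-v(y')+\frac{|x'-y'|^2}{2\eps}
\]
is nonnegative on $M\times M$ and vanishes at $(x,y)$. Therefore
\[
Dv_\eps(x)=q|_{T_xM},\qquad q|_{T_yM}\in D^+v(y).
\]
From $v_\eps(x)\ge v(x)$ we get $|x-y|^2/(2\eps)\le v(y)-v(x)\le\ell|x-y|$. Hence
\[
|q|\le2\ell,\qquad|x-y|\le2\ell\eps,\qquad|v_\eps(x)-v(y)|\le2\ell^2\eps.
\]
The map $(x,u,q)\mapsto H(x,u,q|_{T_xM})$ is uniformly continuous on compact subsets of $M\times\R\times\R^N$, and it vanishes at $(y,v(y),q)$ by \eqref{eq}. It follows that
\[
\delta_\eps:=\sup_{x\in\Dom(Dv_\eps)}\big|H(x,v_\eps(x),Dv_\eps(x))\big|\to0\quad\text{as }\eps\to0.
\]
Since $\x\le\delta_\eps$ and $\y\ge-\delta_\eps$, we conclude that $\x\le0\le\y$.
\end{proof}

\subsection{Complements}

The proofs of both theorems are now complete. We add two remarks.

\begin{re}[Non-emptiness]
The inequality $\x\le\y$ follows from Theorem \ref{thB} and the fact that $\mathfrak{C}\ne\emptyset$, which \cite{WY} quotes from \cite{WWY2}. Our lemmas give this fact too. Let
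\[
A_\pm:=\{c\in\R:\ \pm T^{-,c}_t0>0\text{ for some }t>0\}.
\]
Comparison with $T^{-,c}_t0\pm|c-c'|(e^{\lambda t}-1)/\lambda$ shows that $T^{-,c'}_t0\to T^{-,c}_t0$ as $c'\to c$, so both sets are open. Comparison with $w(x,t)=\pm t$ on $M\times[0,1]$ shows that $c\in A_\pm$ when $\pm c$ is large.

Now let $c\notin\mathfrak{C}$. If $T^{-,c}_t0$ is bounded from below, it tends to $+\infty$ by Lemma \ref{esc}. Then $c\in A_+$, and $c\notin A_-$ because $T^{-,c}_t0<0$ would imply $T^{-,c}_{nt}0<0$ for all $n\ge1$. If it is not bounded from below, then $c\in A_-$ by Lemma \ref{har} with $r=\operatorname{diam}M$, and $c\notin A_+$ by the iteration in the proof of Theorem \ref{thA}. So if $\mathfrak{C}$ were empty, $A_+$ and $A_-$ would disconnect $\R$.
\end{re}

\begin{re}[Weaker assumptions]
Suppose only that $H$ is continuous, convex in $p$ and uniformly Lipschitz in $u$, and that $H(x,0,p)\to+\infty$ as $\|p\|\to+\infty$, uniformly in $x$. The semigroups \eqref{Tm} and \eqref{Tp} are still well defined, and Proposition \ref{basic} still holds \cite{NWY,IWWY,BCD}. Convexity and coercivity give $H(x,0,p)\ge a\|p\|-b$ for some $a,b>0$. After dilating the embedding of $M$ we may take $a=1$, so \eqref{Lb} holds as well. We have used nothing else about $H$. Hence Theorems \ref{thA} and \ref{thB} hold under these assumptions, with the same proofs.
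\end{re}

\end{document}
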